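# Storage Optimal Scheduling in Large Energy Harvesting Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how much storage a multihop energy harvesting network needs as a function of its size. Consider $N$ nodes with arbitrary topology, interference, traffic and spatial correlation. Each link has buffer space $B$, shared by all flows, and each node has a battery of capacity $M$. We show that the fraction of the optimal utility that can be guaranteed is $1/\big(1+\Theta(\frac{\log\log N}{B}+\frac1M)\big)$. Thus a $1-\epsilon$ fraction requires, in the worst case, buffers of size $\Theta(\epsilon^{-1}\log\log N)$ and batteries of size $\Theta(1/\epsilon)$. Our algorithm is online, never drops data, and can be run without statistical knowledge. The converse holds even for policies that know the future. We then show that the dependence on $N$ disappears if all links can simultaneously sustain a constant rate. In that case $O(\epsilon^{-1}\log\epsilon^{-1})$ buffers suffice even for indivisible packets, with delay linear in the hop count.

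## I. Introduction

A wireless node that lives on harvested energy has two stores. Its battery absorbs fluctuations in the energy supply, and its data buffer absorbs fluctuations in the service of its links. Both are fixed when the node is built, usually before anyone knows how many nodes will be deployed or how many flows each will relay.

In this paper, we ask how these stores must grow with the network. Some growth seems unavoidable. An empty battery or a full buffer stalls the neighboring nodes, the stall spreads along every route through them, and a large network always has a stall somewhere.

Most earlier work fixes the network and lets the utility gap $\epsilon$ tend to zero. Gatzianas et al. [2] and Huang and Neely [1] obtain an $O(\epsilon)$ gap with $O(1/\epsilon)$ storage, and [3] studies the limits of a single node. When the dual function is locally polyhedral and dropping is allowed, [1], [4] and [5] reduce the backlog to polylogarithmic or logarithmic in $1/\epsilon$. The constants in these results depend on the network, and the explicit constant in [1] is of order $N^2$. For the ESA algorithm of [1], growth with $N$ is real. On a directed line, its link weights make the maximum backlog fall by at least $R_{max}$ per hop, so nothing is delivered until the source stores $\Omega(N)$ data. The lossless finite-buffer algorithms of [6] and [7] also use buffers that grow with the network.

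Let $\rho(N,B,M)$ be the fraction of the optimal utility that is achievable in every $N$-node network of the model of [1], with buffer space $B$ per link and battery capacity $M$. Our main result is

$$\frac{1}{\rho(N,B,M)}-1=\Theta\Big(\frac{\log\log N}{B}+\frac1M\Big).\tag{1}$$

The reason is that losses add up over *time scales*, rather than over hops or flows. We construct the Proportional Sharing Algorithm (PSA), under which a route sees only $O(\log N)$ time scales. Beyond a common $O(\epsilon)$ margin, all links of one scale together cost the route a fraction $O(\epsilon)e^{-\Omega(\epsilon B)}$ of its rate. A binary tree shows that these costs do add up. We also develop the Timetable Algorithm (TTA), which moves indivisible packets through buffers independent of $N$ when every link can be given a constant rate.

Two lines of work are closest to ours.

- Martin [8] shows that long homogeneous tandems with blocking keep a positive throughput, and [9] studies the same question for fork-join networks. Jelenković et al. [10] show that constant buffers preserve the order of the throughput of random wireless networks. We borrow the representation of a blocking system by an extremal path from this literature.
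- Leighton, Maggs and Rao [11] and Andrews et al. [12] schedule packets with constant-size queues over deterministic links. Our timetable uses their idea of repeated refinement by the local lemma.

To our knowledge, neither direction of (1) was known, nor was a size-independent near-capacity guarantee for general topologies with random channels and energy.

Section II gives the model and Section III the converse. Section IV presents PSA, and Section V analyzes it and proves (1). Section VI removes the dependence on $N$, and Section VII concludes. The longer proofs are in the appendices.

## II. The Network Model

We use the model of [1] with explicit storage limits. Time is slotted, and the network is a directed graph with $N$ nodes and link set $\mathcal L$. For a process $X$, we write $X[u,v)=\sum_{t=u}^{v-1}X(t)$. We write $\mathbb E_t$ for expectation given the history before slot $t$. Logarithms are natural unless a base is shown.

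### A. Traffic and Utility

A *session* $k$ is a source-destination pair. Its source always has data and may admit up to $R_{max}$ per slot. Its rate $\bar r_k$ is the $\liminf$ of the expected amount delivered per slot. The total utility is $U_{tot}=\sum_kU_k(\bar r_k)$. Each $U_k$ is concave and nondecreasing, with $U_k(0)=0$ and slope at most $\beta$.

### B. Transmission

The channel state $S(t)$ and the harvests $h_n(t)\in[0,h_{max}]$ form a finite-valued vector that is i.i.d. over slots. Its components may be arbitrarily dependent.

In state $s$, the power vector $\boldsymbol P=(P_e,e\in\mathcal L)$ lies in a compact set $\mathcal P^{(s)}$ that is closed under setting entries to zero. The total power of node $n$ is $P_n\le P_{max}$. Link $e$ has a continuous rate function $\mu_e(s,\boldsymbol P)$ with two properties.

**Property 1.** $0\le\mu_e(s,\boldsymbol P)\le\delta P_e$.

**Property 2.** Setting the power of one link to zero does not lower the rate of any other link.

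These are the properties in [1], with the convention that an unpowered link carries nothing. We measure energy in units of $\max[P_{max},h_{max}]$ and data in units of $\delta\max[P_{max},h_{max}]$. For a link $e$ leaving node $n$, we then have

$$\mu_e\le P_n\le1,\qquad h_n\le1.\tag{2}$$

### C. Batteries and Buffers

Batteries and buffers start empty. Node $n$ must obey $P_n(t)\le E_n(t)$, where

$$E_n(t+1)=\min[E_n(t)-P_n(t)+h_n(t),\,M].\tag{3}$$

A node with $d$ incident links may hold at most $dB$ data, *summed over all sessions*. Data received in one slot can be forwarded from the next slot on. As in [1], data is divisible. Indivisible packets are treated in Section VI.

### D. The Objective

A *power rule* draws $\boldsymbol P(t)$ from a fixed distribution depending on $S(t)$, ignoring the batteries. A *plan* consists of a power rule and simple routes $p$ with rates $x_p>0$, totaling at most $R_{max}$ per session. We require numbers $c_e,y_n$ such that every used link $e$, with transmitter $n$, satisfies

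$$\ell_e\triangleq\sum_{p\ni e}x_p\le c_e\le\mathbb E_t\mu_e(t),\qquad \mathbb E_tP_n(t)\le y_n\le\mathbb E_th_n(t).\tag{4}$$

Let $U^*$ be the largest utility of the session rates of a plan. This is the static program of [1, Theorem 1] in path form, and it is the optimal utility with unlimited storage.

By Property 2, we may assume that an optimal plan gives no power to unused links. By flow decomposition, we may assume that it has at most $|\mathcal L|$ routes per session, hence at most $N^4$ routes.

We define $\rho(N,B,M)$ as the infimum, over $N$-node networks with $U^*>0$, of the supremum of $U_{tot}/U^*$ over causal policies.

### E. Discussion of the Model

Buffer space has to be counted per link. Suppose a relay serves $d$ receivers, of which a uniformly random one is reachable in each slot. On average it delivers at most a $1/d$ fraction of what it stores. For bounded degrees, counting per link and per node are equivalent.

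We count storage for data and energy only. Counters and routing tables may grow with $N$.

## III. Upper Bounding the Utility under Finite Storage

We first show what no algorithm can do.

**Theorem 1.** *There is an absolute constant $c>0$ such that the following hold for all $N\ge4$ and $B,M\ge1$. They apply to every policy, including those that drop data or know the future.*

*(a) In some $N$-node network with one destination, degrees at most three and no interference,*
$$U_{tot}\le \frac{U^*}{1+c(\log\log N)/B},$$
*even with unlimited batteries.*

*(b) In some single-link network, $U_{tot}\le U^*/(1+c/M)$, even with unlimited buffers.*

*Proof:* See Appendix A. ∎

The network in (a) is a data collection tree in which every level has the same mean capacity but its own time scale. With fixed buffers, its throughput tends to zero as the tree grows.

## IV. Engineering the Batteries and Buffers

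Fix a plan, and let $P_n(t)$ and $\mu_e(t)$ be the values drawn by its power rule. We first separate energy from data. Node $n$ is *awake* if $E_n(t)\ge1$. An awake node spends its drawn power whether or not it has data, and any other node spends nothing. By Property 2, a link $e$ leaving $n$ can carry at least

$$s_e(t)\triangleq\mu_e(t)\,1\{E_n(t)\ge1\}.$$

The next lemma replaces the effect of the battery by a martingale and a bounded offset.

**Lemma 1.** *Let $0<\epsilon\le1/2$ and $M=1+1/\epsilon$. For each used link $e$ with transmitter $n$, we have $c_e\le y_n$, and there is a bounded process $Z_e$ with $\mathbb E_tZ_e(t)=0$ such that*

$$s_e[u,v)\ge(1-\epsilon)c_e(v-u)-\frac{c_e}{y_n}M-Z_e[u,v)\quad\text{for all }u\le v,\tag{5}$$

$$\mathbb E_t\exp(\vartheta Z_e(t))\le\exp(15\vartheta^2c_e)\quad\text{for }0\le\vartheta\le1/6.\tag{6}$$

*Proof:* See Appendix B. ∎

The loss from blocking will be bounded by the reward of a walker who knows the future. The walker starts anywhere on a finite path graph. Before each slot it may make any number of moves to adjacent vertices, paying $a$ per move. If it spends slot $t$ at vertex $j$, it earns $\xi_j(t)$, a bounded variable determined by the end of that slot. Let $G(T)$ be its largest net reward over $T$ slots.

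**Lemma 2.** *Suppose that $\theta>0$, $\eta\ge0$, $\kappa\triangleq e^{-\theta a}\le1/4$, and*

$$\mathbb E_t\exp(2\theta\xi_j(t))\le1,\qquad\mathbb E_t\xi_j(t)\ge-\eta\quad\text{for all }j,t.\tag{7}$$

*Then $\limsup_{T\to\infty}\mathbb E\,G(T)/T\le4\kappa\eta$.*

*Proof:* See Appendix C. ∎

This bound depends neither on the length of the path nor on the dependence between vertices. The proof uses a Lyapunov function with negative cross terms, chosen so that moves never increase it.

We now present the algorithm.

**Proportional Sharing Algorithm (PSA):** Take a plan and $\epsilon\in(0,1/6]$. Let $m$ be the largest number of routes through a link. The *weight* $w_{pe}$ of route $p$ on link $e$ is the smallest number in $\{1,\frac12,\frac14,\dots\}$ that is at least $\max[x_p/c_e,1/m]$. Let $K$ be the largest number of distinct weights on one route, and set

$$M=1+1/\epsilon,\qquad A=M+1+60\epsilon^{-1}\log(4K).$$

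A route $p=(e_1,\dots,e_H)$ has stages $0,\dots,H$. Stage $0$ is admission, and stage $i\ge1$ is link $e_i$. Put $w_i=w_{pe_i}$ and $w_0=w_1$. Between stages $i$ and $i+1$, the route keeps a queue $Q_i$ with limit $b_i=2A\max[w_i,w_{i+1}]$. In every slot, do:

- **Power Allocation:** Draw $\boldsymbol P(t)$ from the power rule and silence the nodes that are not awake.
- **Rate Sharing:** Give the stages of route $p$ the allowances $\alpha_0(t)=x_p$ and $\alpha_i(t)=(x_p/c_{e_i})s_{e_i}(t)$.
- **Admission and Forwarding:** Stage $i$ moves the amount
$$\min[\alpha_i(t),\ Q_{i-1}(t),\ b_i-Q_i(t)].\tag{8}$$
The second term is omitted for $i=0$, and the third for $i=H$.
- **Queue Update:** Update the data queues accordingly, and the batteries by (3).

Forwarding on a link uses only the queues at its two ends. The floor $1/m$ in the weights costs at most a factor of two in the buffer bound, and it ensures that $K\le1+\log_2m$.

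## V. Performance Analysis

### A. PSA under I.I.D. Randomness

**Theorem 2.** *Under PSA:*

*(a) On every sample path, all actions are feasible, no data is dropped, and the buffer constraint holds with $B=500\,\epsilon^{-1}\log(4K)$.*

*(b) Every route $p$ delivers at rate at least $(1-3\epsilon)x_p$. For an optimal plan, $U_{tot}\ge(1-3\epsilon)U^*$ and $K\le1+4\log_2N$.*

*Proof:* See Appendix D. ∎

The guarantee holds route by route, so PSA achieves the whole capacity region scaled by $1-3\epsilon$. If the numbers $c_e$ lie within a constant factor of each other, then $K=O(1)$ and $B=O(1/\epsilon)$ for every $N$.

**Theorem 3.** *Equation (1) holds with absolute constants for all $N\ge4$, $B\ge1$ and $M\ge7$.*

*Proof:* Theorem 1 gives the lower bound on $1/\rho-1$, after padding with isolated nodes. For the upper bound, let $B_0=3000\log(4+16\log_2N)=\Theta(\log\log N)$.

If $B\ge B_0$, apply Theorem 2 with $\epsilon=\max[\frac{1}{M-1},\frac{B_0}{6B}]\le\frac16$. This gives $1/\rho\le1/(1-3\epsilon)\le1+6\epsilon$.

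If $B<B_0$, run PSA with $\epsilon=1/6$ and multiply all data amounts by $B/B_0$. This gives $1/\rho\le2B_0/B$. ∎

### B. PSA under Markovian Randomness

Suppose the channel and energy states form a finite irreducible aperiodic Markov chain, and define $U^*$ from its stationary law $\pi$. Choose $L$ so that the $L$-step probability of reaching any state $\omega$, from any state, lies in $[(1-\epsilon)\pi_\omega,(1+\epsilon)\pi_\omega]$.

**Corollary 1.** *With $L$ times the storage of Theorem 2, one can achieve $U_{tot}\ge(1-6\epsilon)U^*$.*

*Proof:* After $L$ initial slots, run one copy of PSA on each residue class of slots modulo $L$, with separate storage. Each copy uses the optimal power rule with probability $(1-\epsilon)/(1+\epsilon)$, and zero power otherwise. Given the copy's own past, (4) holds with $y_n=\mathbb E_\pi h_n$ once all $x_p$ and $c_e$ are multiplied by $1-3\epsilon$. The proof of Theorem 2 uses the state distribution only through (4). ∎

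### C. PSA without Statistical Knowledge

A plan can be learned with no extra data or energy storage. We run drift-plus-penalty [13] on counters, as in the virtual queue methods of [14] and [15], and then replay the recorded counters.

**Phase I.** For $T$ slots, send no data. Keep counters $q_e$ and $\nu_n$, initially zero. In slot $t$, each session finds a shortest route $p$ under the lengths $q_e(t)$. It chooses $r_k(t)\in[0,R_{max}]$ to maximize $\sqrt T\,U_k(r)-r\sum_{e\in p}q_e(t)$. Let $\ell_e(t)$ be the resulting link loads. With a fixed tie-breaking rule, choose $\boldsymbol P(t)\in\mathcal P^{(S(t))}$ to maximize

$$\sum_eq_e(t)\mu_e(S(t),\boldsymbol P)-\sum_n\nu_n(t)P_n.\tag{9}$$

Then update $q_e\leftarrow[q_e+\ell_e(t)-\mu_e(t)]^+$ and $\nu_n\leftarrow[\nu_n+P_n(t)-h_n(t)]^+$.

**Phase II.** Decompose the time-averaged flows into at most $N^4$ routes. Delete routes of rate below $2T^{-1/8}/\epsilon$, multiply the other rates by $(1-\epsilon)^2$, and set $c_e=\ell_e$. Run PSA with the following power rule. With probability $\epsilon$, use no power. Otherwise, maximize (9) for the current channel state, using the counters of a uniformly random slot of Phase I.

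**Theorem 4.** *Under i.i.d. randomness, this algorithm satisfies Theorem 2(a) with $K\le1+4\log_2N$, and*
$$U_{tot}\ge(1-5\epsilon)U^*-C\epsilon^{-1}T^{-1/8},$$
*where $C$ is polynomial in $N$, $R_{max}$ and $\beta$.*

*Proof:* See Appendix E. ∎

The storage does not depend on $T$, so the last term can be made as small as desired.

## VI. Removing the Dependence on the Network Size

The tree of Theorem 1 has links that are almost never usable. Call a network *$c_0$-live* if some power rule has $\mathbb E\mu_e\ge c_0$ on every link and $\mathbb EP_n\le\mathbb Eh_n$ at every node.

For example, suppose the links split into a bounded number of groups that can each be active together, and that the mean active rates and mean harvests are bounded below. Then $c_0$ does not depend on $N$. The optimal plan may still load the links very unevenly.

For live networks we can also handle *indivisible packets* of unit size. A packet may take several slots to cross a link. It occupies one unit at both ends meanwhile, and it is forwarded only after arriving in full. It is admitted when its first transmission starts, and $R_{max}$ limits the long-run admission rate.

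A *transfer* is the crossing of one link by one packet. A *timetable* assigns a nominal time $t_f$ to every transfer $f$. The algorithm keeps the order of the timetable while allowing the actual times to slip.

**Timetable Algorithm (TTA):** Take the plan, the timetable and the integer $B$ constructed in Appendix F. Order the transfers on each link by nominal time. In every slot, do:

- **Power Allocation:** As in PSA.
- **Release:** A transfer $f$ has up to two *prerequisites*. One is the previous transfer of the same packet. The other is the next transfer of the packet $B$ places ahead of $f$ on its link. Release $f$ at the first integer time $R_f\ge t_f$ at which its prerequisites are complete.
- **Forwarding:** Link $e$ spends $s_e(t)$ on its unfinished transfers in order, stopping at the first unreleased one.

**Theorem 5.** *Let the network be $c_0$-live. Let $\epsilon\in(0,1/6]$, $\Delta=\epsilon c_0/4$ and $M=1+1/\Delta$. All implied constants below are absolute.*

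*(a) With divisible data, $B=O(1/\Delta)$ suffices for $U_{tot}\ge(1-2\epsilon)U^*$ without dropping.*

*(b) With indivisible packets, there is $\tau=O(\Delta^{-1}(\log\Delta^{-1}+c_0^{-1}))$ such that TTA achieves $U_{tot}\ge(1-2\epsilon)U^*$ with $B=O(\tau)$ and without dropping. For $z\ge0$, a packet on an $H$-hop route has delay above $H(\tau+1)+z$ with probability at most $e^{-\Delta z/30}$.*

*Proof:* See Appendix F. ∎

For $N=4$, the networks of Theorem 1 are $\frac12$-live. So for fixed $c_0\le\frac12$, part (a) is order optimal, and part (b) is optimal up to a factor $\log(1/\epsilon)$ in the buffer size.

## VII. Conclusion

For a $1-\epsilon$ fraction of the optimal utility, the worst $N$-node energy harvesting network needs buffers of size $\Theta(\epsilon^{-1}\log\log N)$ and batteries of size $\Theta(1/\epsilon)$. In live networks, the storage need not depend on $N$, even for indivisible packets.

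We leave two questions open. The first is whether (1) holds for indivisible packets without liveness. The second is whether the $\log\log N$ factor disappears when the links are independent and do not interfere.

## Appendix A – Proof of Theorem 1

We use the reverse Chernoff bound of Klein and Young [16]. Let $X$ be binomial with mean $n$ and success probability at most $1/2$. If $0<\gamma\le1/2$ and $\gamma^2n\ge3$, then

$$\Pr\{X\le(1-\gamma)n\}\ge e^{-9\gamma^2n}.\tag{10}$$

In both examples, powers are $0$ or $1$, a powered link carries one unit when it is ON, $R_{max}=1$, and $U_k(r)=r$.

**Part (a).** Let $k=\lfloor\log_2N\rfloor-1$. Take a complete binary tree of depth $k$, directed toward the root, and link the root to a sink. Any remaining nodes are isolated. The leaves are the sources, and every node harvests one unit per slot.

*Level $i$* consists of the $2^i$ links leaving depth $i$. In each slot they are all ON with probability $2^{-i}$ and all OFF otherwise, independently across levels. Every level has mean capacity one, and equal leaf rates give $U^*=1$.

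Let $D(I)$ be the amount delivered during an interval $I$, and let $X_i(I)$ count the ON slots of level $i$ in $I$. The nodes of depth less than $i$ store at most $3B2^i$ in total. Hence

$$D(I)\le|I|,\qquad D(I)\le2^i(3B+X_i(I)).$$

Fix an integer $n\ge1$ and a number $a\ge0$ with $f\triangleq(a+3B)/n\le1$. For each $1\le i\le k$, cut time into consecutive blocks of length $2^in$. Call such a block *bad* if $X_i\le a$ on it. A bad block $I$ has $D(I)\le f|I|$.

Suppose every block is bad with probability at least $q$. By independence of the levels, a given slot lies in no bad block with probability at most $e^{-qk}$. Any two blocks are nested or disjoint, so the other slots form a disjoint union of bad blocks. Summing over multiples of $2^kn$ slots, we obtain

$$U_{tot}\le f+(1-f)e^{-qk}.\tag{11}$$

Let $\Lambda=\max[3,\lfloor(\log k)/9\rfloor]=\Theta(\log\log N)$. We apply (11) twice.

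First, enlarge $B$ to the least multiple $B'$ of $\Lambda$ with $B'\ge B$. Take $n=36B'^2/\Lambda$ and $a=n-6B'$. Then (10) applies with $\gamma=\Lambda/(6B')$ and $\gamma^2n=\Lambda$. So we may take $q=e^{-9\Lambda}\ge e^{-27}/k$. Since $1-f=\Lambda/(12B')$, there is an absolute $c_1>0$ with

$$1-U_{tot}\ge c_1\Lambda/(B+\Lambda).$$

Second, take $a=0$ and $n=\lfloor\frac14\log_2k\rfloor$. We have $(1-2^{-i})^{2^in}\ge4^{-n}\ge k^{-1/2}$. If $n\ge3B$, then (11) gives

$$U_{tot}\le3B/n+e^{-\sqrt k}\le C_1B/\Lambda$$

for an absolute $C_1$. If $n<3B$, then $\Lambda=O(B)$, so $U_{tot}\le C_1B/\Lambda$ holds after enlarging $C_1$.

Combining the two estimates,

$$\frac{1-U_{tot}}{U_{tot}}\ge\frac{c_1\Lambda}{B+\Lambda}\max\Big[1,\frac{\Lambda}{C_1B}\Big]\ge\frac{c_1}{1+C_1}\cdot\frac\Lambda B.$$

**Part (b).** The link is ON with probability $1/2$. Independently, its transmitter harvests one unit with probability $1/2$. Thus $U^*=1/2$.

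Let $M'=\max[4,\lceil M\rceil]$ and $n=M'^2$. In a block of $2n$ slots, let $X$ count the ON slots and $Y$ the harvest. At most $\min[X,Y+M']$ is delivered. By symmetry and (10), the event $\{X\ge n,\ Y\le n-2M'\}$ has probability at least $e^{-36}/2$. On this event, at most $X-M'$ is delivered. Since $\mathbb EX=n$, we get $U_{tot}/U^*\le1-e^{-36}/(2M')$. ∎

## Appendix B – Proof of Lemma 1

By (2) and (4), $c_e\le y_n$. Put $\omega=c_e/y_n$ and $\chi=1\{E_n(t)\ge1\}$. Define

$$\mu'=\frac{c_e\,\mu_e(t)}{\mathbb E_t\mu_e(t)}\le\mu_e(t),\qquad h'=\frac{y_n\,h_n(t)}{\mathbb E_th_n(t)}\le h_n(t),\qquad d=\chi P_n(t)-h'.$$

Then $|d|\le1$ and $\mathbb E_t|d|\le2y_n$.

Let $\phi(t)=\frac\epsilon2(M-E_n(t))^2\in[0,M]$ and $g=\epsilon(M-E_n(t))\in[0,1+\epsilon]$. By (3), $M-E_n(t+1)\le[M-E_n(t)+d]^+$. Hence

$$\phi(t+1)-\phi(t)\le Y\triangleq gd+\epsilon d^2/2,\qquad|Y|\le2|d|.$$

If $\chi=1$, then $\mathbb E_td\le0$. If $\chi=0$, then $g\ge1$ and $\mathbb E_td=-y_n$. In both cases, $\mathbb E_tY\le-(1-\chi)y_n+\epsilon y_n$.

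Set $X=\omega Y-\chi\mu'$. Then

$$\mathbb E_tX\le-(1-\epsilon)c_e,\qquad|X|\le3,\qquad\mathbb E_t|X|\le5c_e.$$

So $Z_e(t)\triangleq X-\mathbb E_tX$ satisfies $|Z_e(t)|\le6$ and $\mathbb E_tZ_e(t)^2\le15c_e$. The inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives (6). Finally,

$$s_e(t)\ge\chi\mu'=\omega Y-X\ge\omega(\phi(t+1)-\phi(t))+(1-\epsilon)c_e-Z_e(t).$$

Summing over $[u,v)$ gives (5). ∎

## Appendix C – Proof of Lemma 2

Let $V_j(t)$ be the best net reward over $t$ slots, followed by moves that end at $j$. Then $V_j(0)=0$, $G(T)=\max_jV_j(T)$, and

$$V_j(t+1)=\max_i\big[V_i(t)+\xi_i(t)-a|i-j|\big].$$

Put $z_j=e^{\theta V_j}$ and define

$$\Psi=\sum_jz_j^2-2\kappa\sum_jz_jz_{j+1}.$$

Since $\kappa\le1/4$, we have $\Psi\ge\frac12\sum_jz_j^2$. The update in each slot has two steps.

In the first step, each $z_j$ is multiplied by $e^{\theta\xi_j(t)}$. By (7), the squares do not grow in conditional expectation, and $\mathbb E_te^{\theta(\xi_j+\xi_{j+1})}\ge1-2\theta\eta$. So the conditional expectation of the new value of $\Psi$ is at most

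$$\Psi+4\kappa\theta\eta\sum_jz_jz_{j+1}\le(1+8\kappa\theta\eta)\Psi.$$

The second step is the maximization over $i$. It can be carried out by one sweep in each direction, where each operation replaces a single $z_j$ by $\max[z_j,\kappa z_i]$ for a neighbor $i$. While $z_j$ rises in such an operation, it is at most $\kappa z_i$. Reading missing neighbors as zero, we have throughout

$$\partial\Psi/\partial z_j=2(z_j-\kappa z_{j-1}-\kappa z_{j+1})\le0.$$

So the second step does not increase $\Psi$.

Therefore $\mathbb Ee^{2\theta G(T)}\le2\mathbb E\Psi(T)\le2\Psi(0)e^{8\kappa\theta\eta T}$. Jensen's inequality completes the proof. ∎

## Appendix D – Proof of Theorem 2

We first treat a single route.

**Lemma 3.** *Let stages $0,\dots,H$ follow (8), with weights $w_i\le1$, limits $b_i=2A\max[w_i,w_{i+1}]$ and $A=M+1+2a$. Suppose that $0\le x'\le\min_iw_i$ and*

$$\alpha_i[u,v)\ge x'(v-u)-w_i\big(M+\xi_i[u,v)\big)\quad\text{for all }i\text{ and }u\le v.\tag{12}$$

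*Suppose also that, for each weight value $w$, the processes $\xi_i$ with $w_i=w$ satisfy (7) with parameters $\theta_w,\eta_w$, where $e^{-\theta_wa}\le1/4$. Then the route delivers at rate at least*
$$x'-4\sum_ww\,\eta_w\,e^{-\theta_wa}.$$

*Proof:* Let $D_i(t)$ be the amount moved by stage $i$ before slot $t$, so that $Q_i=D_i-D_{i+1}$. Put $\tilde D_i=D_i+\sum_{j<i}b_j/2$. Rule (8) becomes

$$\tilde D_i(t+1)=\min\Big[\tilde D_i(t)+\alpha_i(t),\ \tilde D_{i-1}(t)+\frac{b_{i-1}}2,\ \tilde D_{i+1}(t)+\frac{b_i}2\Big].$$

Follow minimizing terms backward from $\tilde D_H(T)$. This gives stages $i_1,\dots,i_J$ with $|i_{j+1}-i_j|=1$, and possibly empty intervals $[u_j,v_j)$ with $u_1=0$, $u_{j+1}=v_j+1$ and $v_J=T$. They satisfy

$$\tilde D_H(T)\ge\sum_{j\le J}\alpha_{i_j}[u_j,v_j)+A\sum_{j<J}w_{i_j}.$$

We have $T=\sum_j(v_j-u_j)+J-1$ and $x'\le w_{i_j}\le1$. So (12) yields

$$x'T-\tilde D_H(T)\le A+\sum_{j\le J}w_{i_j}\big(\xi_{i_j}[u_j,v_j)-2a\big).\tag{13}$$

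Fix a weight $w$. Form a path graph from the stages of weight $w$, in route order. Insert a *rest vertex* of zero reward before the first, between any two consecutive ones, and after the last.

Consider the following walker. Whenever $w_{i_j}=w$, it spends $[u_j,v_j)$ at stage $i_j$. It then moves to the rest vertex on the side of $i_{j+1}$ and waits. The sequence $i_j$ moves one step at a time, so its next stage of weight $w$ is adjacent to that rest vertex. The walker therefore needs at most two moves per visit.

Hence the terms of weight $w$ in (13) sum to at most $wG_w(T)$, where $G_w$ is the optimal reward on this graph. Rest vertices satisfy (7). Applying Lemma 2 to each $w$ proves the claim. ∎

**Part (a).** Awake nodes can afford their power by (2). The allowances on link $e$ sum to at most $s_e(t)$, because $\ell_e\le c_e$. Each session admits at most $R_{max}$ per slot. Rule (8) keeps $0\le Q_i\le b_i$, so nothing is dropped.

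Charge $2Aw_{pe}$ to each end of link $e$ for each route $p$ through it. These charges cover all the limits $b_i$. Moreover,

$$\sum_{p\ni e}w_{pe}\le2\sum_{p\ni e}\Big(\frac{x_p}{c_e}+\frac1m\Big)\le4.$$

So $B=8A$ suffices, and $8A\le500\,\epsilon^{-1}\log(4K)$.

**Part (b).** Fix a route of rate $x$, and let $x'=(1-2\epsilon)x$. Since $c_e\le1$, every weight on the route is at least $x$. Put $\xi_0=0$. For a stage $i\ge1$ with link $e$ and weight $w$, put

$$\xi_i(t)=\frac{x}{c_ew}Z_e(t)-\frac{\epsilon x}{w}.$$

Multiplying (5) by $x/c_e\le w$ gives (12).

Let $\theta=\epsilon/30$. By (6) and $x/(c_ew)\le1$,

$$\log\mathbb E_te^{2\theta\xi_i(t)}\le60\theta^2\frac xw-2\theta\epsilon\frac xw=0.$$

So (7) holds with $\theta_w=\theta$ and $\eta_w=\epsilon x/w$. With $a=30\epsilon^{-1}\log(4K)$, we have $e^{-\theta a}=1/(4K)$. The route has at most $K$ weights, so Lemma 3 gives rate at least $x'-\epsilon x=(1-3\epsilon)x$.

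The utility bound follows from $U_k(\lambda r)\ge\lambda U_k(r)$ for $\lambda\in[0,1]$. The bound on $K$ follows from $m\le N^4$. ∎

## Appendix E – Proof of Theorem 4

The proof of Theorem 2(a) needs only $\ell_e\le c_e$ from (4), so it applies to every outcome of Phase I. Below, $C$ denotes quantities polynomial in $N$, $R_{max}$ and $\beta$.

Let $\boldsymbol z(t)$ be the vector of counters, and let $U(t)=\sum_kU_k(r_k(t))$. Square the counter updates, and compare the maximizing decisions with those of an optimal plan. This gives

$$\mathbb E_t\Big[\tfrac12\|\boldsymbol z(t+1)\|^2-\tfrac12\|\boldsymbol z(t)\|^2-\sqrt T\,U(t)\Big]\le C-\sqrt T\,U^*.$$

Sum over Phase I. By concavity, the time-averaged rates have expected utility at least $U^*-CT^{-1/2}$. Since $U(t)\le C$, we also get $\mathbb E\|\boldsymbol z(T)\|\le CT^{3/4}$.

Given Phase I, replaying the counters has mean rates and powers

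$$\hat\mu_e=\frac1T\sum_{t<T}\mathbb E_t\mu_e(t),\qquad\hat P_n=\frac1T\sum_{t<T}\mathbb E_tP_n(t).$$

Write a bar for a Phase I time average. The differences $\bar\mu_e-\hat\mu_e$, $\bar P_n-\hat P_n$ and $\bar h_n-\mathbb Eh_n$ are martingale averages with second moments at most $1/T$. The updates give $\bar\ell_e\le\bar\mu_e+q_e(T)/T$ and $\bar P_n\le\bar h_n+\nu_n(T)/T$.

Put $\zeta=T^{-1/8}$. By Markov's inequality, with probability at least $1-C\zeta$,

$$\bar\ell_e\le\hat\mu_e+\zeta,\qquad\hat P_n\le\mathbb Eh_n+\zeta\qquad\text{for all }e,n.$$

On this event, consider a link $e$ that is still used after the deletion. Its load $\ell$ before scaling satisfies $2\zeta/\epsilon\le\ell\le\bar\ell_e$. Hence $\hat\mu_e\ge\max[(1-\epsilon)\ell,\zeta/\epsilon]$. Its transmitter has $\hat P_n\ge\hat\mu_e\ge\zeta/\epsilon$, so $(1-\epsilon)\hat P_n\le\mathbb Eh_n$. Thus (4) holds in Phase II.

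The deletion costs at most $2\beta N^4\zeta/\epsilon$ in utility. Apply Theorem 2(b) conditionally on Phase I, and note that $(1-3\epsilon)(1-\epsilon)^2\ge1-5\epsilon$. Averaging over Phase I with Fatou's lemma and Jensen's inequality gives the result. ∎

## Appendix F – Proof of Theorem 5

Use an optimal power rule with probability $1-\epsilon$ and the live rule with probability $\epsilon$. Multiply the optimal route rates by $1-\epsilon$. Then (4) holds with $c_e=\ell_e+4\Delta\le1$ and $y_n=\mathbb Eh_n\ge c_0$.

Put $g_e=\ell_e+\Delta$. Lemma 1, with $\Delta$ in place of $\epsilon$, gives

$$s_e[u,v)\ge(g_e+2\Delta)(v-u)-\frac{c_e}{y_n}M-Z_e[u,v).\tag{14}$$

### Part (a)

Modify PSA as follows. A route of rate $x$ gets the share $x/g_e$ of link $e$. Its weight $w$ there is $x/g_e$ rounded up to a power of two. Take $a=240/\Delta$ and $A=M+1+2a$. The weights on a link sum to at most two, so $B=4A=O(1/\Delta)$ suffices.

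We have $w/2\le x/g_e\le w$. So (14) gives (12) with $x'=x$, $\xi_0=0$ and $\xi_i=xZ_e/(g_ew)-\Delta$.

Let $\theta_w=\Delta w/(120x)$, which is at most $1/60$. By (6) and $c_e\le4g_e$,

$$\log\mathbb E_te^{2\theta_w\xi_i(t)}\le240\,\theta_w^2\,x/w-2\theta_w\Delta=0.$$

So Lemma 3 applies with $\eta_w=\Delta$. The values $w/x$ are at least one and differ by factors of at least two. The lost rate is therefore at most

$$4\Delta x\sum_w\frac wxe^{-2w/x}\le4\Delta x\sum_{j\ge0}2^je^{-2^{j+1}}\le\Delta x.$$

Since $(1-\epsilon)(1-\Delta)\ge1-2\epsilon$, this proves (a).

### Part (b)

Let $\sigma_0$ be the least positive integer with $144\log(4\sigma_0)/\sigma_0\le\Delta$. Then $\sigma_0=O(\Delta^{-1}\log\Delta^{-1})$ and $\sigma_0\ge144$. We first construct the timetable.

**Lemma 4.** *For every $\tau>1$, there is a periodic timetable that carries packets at rate at least $(1-\epsilon)x_p$ on each route $p$ and has two properties.*

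*(i) Consecutive transfers of a packet are between $\tau-1$ and $\tau+1$ apart.*

*(ii) Every closed interval $I$ contains at most $g_e(|I|+\sigma_0)$ nominal times of link $e$.*

*Proof:* Call a timetable *$(a,\sigma)$-smooth* if every closed interval $I$ contains at most $(\ell_e+a)|I|+g_e\sigma$ nominal times of link $e$.

Choose $j_0\ge0$ with $\sigma_*\triangleq2^{j_0}\sigma_0\ge m/\Delta$. Choose an integer period $\Pi>2\sigma_*^2$ such that each interval $[(1-\epsilon)x_p,x_p]$ contains a multiple $x_p'$ of $1/\Pi$. Give packet $j\in\mathbb Z$ of route $p$ the time $j/x_p'+i\tau$ at hop $i$. This timetable is $(0,\sigma_*)$-smooth.

*Refinement step.* Let $\sigma\in[\sigma_0,\sigma_*]$ be an integer, $W=\sigma^2$ and $\gamma=48(\log\sigma)/\sigma$. Suppose $a\ge0$ and $a+3\gamma\le\Delta$. We turn an $(a,\sigma)$-smooth timetable into an $(a+3\gamma,\sigma/2)$-smooth one, changing each gap in (i) by at most $2/W$.

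For each packet and each hop index divisible by $W^2$, draw an independent uniform point on a circle of circumference $2W$. Periodic copies of a packet use the same points. Between two such indices, move clockwise at constant speed from one point to the next. Delay hop $i$ by the distance along the circle between its point and a fixed origin.

By rotation invariance, each delay is uniform on $[0,W]$. It depends on at most two points, and it changes by at most $2/W$ per hop.

Let $X$ count the new times of link $e$ in an interval $I$ with integer endpoints and $1\le|I|\le W$. Routes are simple and $\Pi>2W$, so $X$ is a sum of independent indicators. Its mean is

$$\frac1W\int_I\#\{f\text{ on }e:t_f\in[u-W,u]\}\,du\le\bar X\triangleq(\ell_e+a+\gamma)|I|\le g_e|I|.$$

For $0<s\le1$, we have $\mathbb Ee^{sX}\le e^{(s+s^2)\bar X}$. Hence $\Pr\{X\ge(1+s)\bar X+b\}\le e^{-sb}$. Take $s=\gamma/g_e$ and $b=g_e\sigma/4$. Then the *bad event*

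$$X>(\ell_e+a+2\gamma)|I|+g_e\sigma/4$$

has probability at most $e^{-\gamma\sigma/4}=\sigma^{-12}$.

Modulo $\Pi$, there are finitely many bad events. We count their dependencies:

- An event involves at most $2W+\sigma\le3W$ transfers, hence at most $6W$ points.
- A point affects at most $2W^2$ transfers.
- A transfer is involved in at most $(2W+1)W\le3W^2$ events.

So an event shares points with at most $d=36\sigma^{10}$ events, itself included. The local lemma [17] states that such events, each of probability at most $q$, can all be avoided if $3qd\le1$. Here $3qd=108/\sigma^2\le1$. Fix an outcome with no bad event.

Any closed interval $I$ lies in an interval with integer endpoints and length at most $|I|+2$. That interval splits into at most $(|I|+2)/W+1$ pieces of length at most $W$. So the count in $I$ is at most

$$\Big(\ell_e+a+2\gamma+\frac{g_e\sigma}{4W}\Big)(|I|+2)+\frac{g_e\sigma}4\le(\ell_e+a+3\gamma)|I|+\frac{g_e\sigma}2.$$

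*Iteration.* Apply the step for $\sigma=\sigma_*,\sigma_*/2,\dots,2\sigma_0$. The increments $3\gamma$ sum to at most $144\log(4\sigma_0)/\sigma_0\le\Delta$, so every step is allowed. The changes $2/\sigma^2$ sum to at most one, which gives (i). The final timetable is $(\Delta,\sigma_0)$-smooth, which is (ii). ∎

Now set

$$\lambda=\frac\Delta{30},\qquad\Gamma=\frac{\exp(\lambda(\sigma_0+3M/c_0))}{\lambda\Delta},\qquad\tau=1+\frac{\log(4\Gamma)}\lambda,\qquad B=\lceil2\tau+\sigma_0\rceil.$$

These have the orders stated in the theorem. Take the timetable of Lemma 4, and keep the packets whose first nominal time is nonnegative.

**Storage.** A packet starts to cross $e$ only after the packet $B$ places ahead has left the receiving node or been delivered. So a node holds at most $B$ packets per incoming link, plus one newly admitted packet per outgoing link.

**Slack.** By (ii), any $B+1$ consecutive transfers on a link span at least $B+1-\sigma_0\ge2\tau+1$ in nominal time. Together with (i), this shows that every prerequisite of $f$ has nominal time at most $t_f-(\tau-1)$.

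**One run.** A *run* is a set of $n\ge1$ consecutive transfers on a link $e$. If their nominal times span $d$, then $n\le g_e(d+\sigma_0)$. For a finite stopping time $u$, let $v$ be the first time with $s_e[u,v)\ge n$. Then $s_e[u,v)\le n+1$.

Put $\vartheta=\lambda/(g_e+\Delta)$. Since $g_e+\Delta\ge c_e/2$, we have $\vartheta\le\Delta/(15c_e)\le1/60$. By (6), the process $\exp(\vartheta(Z_e[u,t)-\Delta(t-u)))$ is a supermartingale for $t\ge u$. Stop it at $\min[v,t]$, apply (14), and let $t\to\infty$. This gives

$$\mathbb E_ue^{\lambda(v-u)}\le\exp\Big(\lambda\,\frac{n+1+c_eM/c_0}{g_e+\Delta}\Big).$$

Because $g_e+\Delta\le1$,

$$\frac n{g_e+\Delta}\le(1-\Delta)(d+\sigma_0)\le d+\sigma_0-\Delta n.$$

The rest of the fraction is at most $3M/c_0$. Hence

$$\mathbb E_ue^{\lambda(v-u-d)}\le\lambda\Delta\,\Gamma\,e^{-\lambda\Delta n}.\tag{15}$$

The right side sums to at most $\Gamma$ over $n\ge1$. Also, (15) shows that $v$ is almost surely finite. By induction in nominal time, every transfer $f$ has a finite completion time $C_f$, defined as the end of its last slot.

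**Chains of runs.** Call a link *stalled* in slot $t$ if, after its work in that slot, its first unfinished transfer has release time above $t$. Given $f$, let $u-1$ be the last stalled slot of its link before slot $C_f-1$, with $u=0$ if there is none. Let $f'$ be the link's first unfinished transfer at time $u$.

Then $R_{f'}\ge u$. If $R_{f'}>u$, slot $u$ would be a stalled slot that completes nothing, contradicting the choice of $u$. So $R_{f'}=u$. All service in slots $u,\dots,C_f-2$ is used. Thus $C_f$ is the time $v$ defined above, for the run from $f'$ to $f$ started at $R_{f'}$.

Now $R_{f'}$ is either $\lceil t_{f'}\rceil$ or the completion time of a prerequisite of $f'$. Repeating the argument produces a *chain*. This is a sequence of $J$ runs, ending with $f$, in which the last transfer of each run is a prerequisite of the first transfer of the next.

Consider any fixed chain ending with $f$. Let $u_0$ be its first nominal time, rounded up. Let $u_j$ be the time $v$ for run $j$ started at $u_{j-1}$. These are stopping times, and we have shown that $C_f=u_J$ for at least one chain. If run $j$ has nominal span $d_j$, the slack gives

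$$u_J-t_f\le1+\sum_{j=1}^J(u_j-u_{j-1}-d_j)-(J-1)(\tau-1).$$

A chain ending with $f$ is determined by its run lengths and by $J-1$ choices between at most two prerequisites. Apply (15) to each run in turn and sum over all chains:

$$\mathbb Ee^{\lambda(C_f-t_f)}\le e^\lambda\sum_{J\ge1}\Gamma^J\big(2e^{-\lambda(\tau-1)}\big)^{J-1}=2e^\lambda\Gamma\le e^{\lambda\tau}.$$

Therefore $\Pr\{C_f>t_f+\tau+z\}\le e^{-\lambda z}$ for every transfer $f$.

A packet is not admitted before its first nominal time, so property (i) gives the delay bound. The same tail bound shows that the expected number of overdue packets is bounded uniformly in time. Each route therefore delivers at its timetable rate, which is at least $(1-\epsilon)^2$ times its rate in the optimal plan. Concavity gives $U_{tot}\ge(1-2\epsilon)U^*$. ∎
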